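# Optimal point-scatterer asymptotics for a Minnaert bubble, uniformly for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sini approximated the acoustic wave scattered by a bubble of size $\varepsilon$ by a damped monopole. Their error is $O(\varepsilon^{3/2})$ for $t\le T/\varepsilon$, and it requires sixteen time derivatives of the source and spatial weights of order greater than $3/2$. We prove the same approximation for all $t\ge0$, for Lipschitz bubbles, with half a time derivative and weights of order greater than $1/2$. All these exponents are optimal. An explicit correction lowers the error to $O(\varepsilon^2)$. We also prove a two-resonance expansion whose remainder has arbitrary order, uniformly in time. It shows that the Minnaert oscillation dominates up to times of order $\varepsilon^{-1}|\log\varepsilon|$. For a ball and sources of finite smoothness this order is sharp, because a high-frequency mode can then take over.

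## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain, and let $\rho_1,k_1>0$. Put $(\rho_\varepsilon,k_\varepsilon)=(\rho_1\varepsilon^2,k_1\varepsilon^2)$ in $\varepsilon\Omega$ and $(\rho_\varepsilon,k_\varepsilon)=(1,1)$ outside. For a source $f$ vanishing for $t<0$, let $u,v$ be the solutions, vanishing for $t<0$, of
$$
k_\varepsilon^{-1}\partial_t^2u-\nabla\cdot\rho_\varepsilon^{-1}\nabla u=f,\qquad \partial_t^2v-\Delta v=f. \tag{1}
$$
A bubble at $y_0$ in a background $(\rho_0,k_0)$, as in [1], reduces to this case. Translate $y_0$ to $0$, and replace $t,f,\rho_1,k_1$ by $\sqrt{k_0/\rho_0}\,t,\ \rho_0f,\ \rho_1/\rho_0,\ k_1/k_0$.

Let $\mathfrak c$ be the capacity of $\Omega$, and let $\mu\in H^{-1/2}(\partial\Omega)$ be its equilibrium probability measure. The capacitary potential
$$
W(y)=\mathfrak c\int\frac{d\mu(y')}{4\pi|y-y'|}
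$$
satisfies $0\le W\le1$, and $W=1$ in $\Omega$. Set
$$
\omega_M=\sqrt{\frac{\mathfrak c\,k_1}{|\Omega|}},\qquad \gamma=\frac{\mathfrak c\,\omega_M^2}{8\pi},\qquad h(t)=v(0,t)=\int\frac{f(y,t-|y|)}{4\pi|y|}\,dy .
$$
Let $K(t)=0$ for $t<0$, and for $t>0$ let
$$
K(t)=-\frac{d^2}{dt^2}\Big(e^{-\gamma\varepsilon t}\,\frac{\sin\omega_Mt}{\omega_M}\Big)=e^{-\gamma\varepsilon t}\big(\omega_M\sin\omega_Mt+O(\varepsilon)\big).
$$
The amplitude and the remainder of the point-scatterer approximation are
$$
q=-h+K*h,\qquad \mathcal R=u-v-\frac{\varepsilon\mathfrak c}{4\pi|x|}\,q(t-|x|).
$$
For regular $h$, two integrations by parts give
$$
q(t)=-\omega_M^{-1}\int_0^te^{-\gamma\varepsilon(t-s)}\sin(\omega_M(t-s))\,h''(s)\,ds .
$$
Thus $\mathcal R$ is exactly the remainder $\mathrm{Res}$ of [1, Theorem 1.1].

We write $L^pY=L^p(\mathbb R_t;Y)$, $\|g\|_{L^2_\alpha}=\|(1+|x|^2)^{\alpha/2}g\|_{L^2(\mathbb R^3)}$, and $\hat g(\omega)=\int e^{i\omega t}g(t)\,dt$. Sources are measured in the norms of $W^{s,1}(\mathbb R;L^2(\mathbb R^3))$:
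$$
\|f\|_0=\|f\|_{L^1L^2},\qquad \|f\|_1=\|f\|_0+\|\partial_tf\|_0,
$$
$$
\|f\|_s=\|f\|_0+\int_{\mathbb R}\frac{\|f(\cdot,\cdot+\tau)-f\|_0}{|\tau|^{1+s}}\,d\tau\qquad(0<s<1).
$$

### 1.2 Previous results

Li and Sini [1, Theorem 1.1] proved, for $\partial\Omega\in C^2$ and $\alpha>3/2$, that
$$
\sup_{0<t\le T/\varepsilon}\|\mathcal R(t)\|_{L^2_{-\alpha}}\le C_T\,\varepsilon^{3/2}\Big(\sum_{n\le16}\|\partial_t^nf\|_{L^2L^2_\alpha}+\sum_{n\le3}\|(1+t)\partial_t^nf\|_{L^2L^2_\alpha}\Big). \tag{2}
$$
They asked how the wave behaves for $\varepsilon t\gg1$, and whether high-frequency resonances then matter.

In the later paper [2] they constructed high-frequency (Fabry–Pérot) resonances for $C^{1,1}$ bubbles. For sources with compact support in space and time, they also described the wave through the Minnaert resonant projection. That description holds on time scales given by inverse powers of $\varepsilon$, with an exponent that depends on the smoothness of the source. To our knowledge, [1] and [2] are the strongest previous large-time results for (1).

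Bounded time intervals were treated in [3]. A related model was treated in [4] for $t\le\varepsilon^{-r}$, $r<1/11$. For small star-shaped obstacles, see [5]. The frequency-domain theory, including the existence and asymptotics of the two Minnaert resonances, is developed in [6–10].

### 1.3 Results

Throughout, $0<\varepsilon\le\varepsilon_0(\Omega,\rho_1,k_1)$. Constants depend only on $\Omega,\rho_1,k_1,\alpha,\beta$, except in statements about a fixed source.

**Theorem 1.** *Let $\alpha,\beta>1/2$. Then*
$$
\sup_{t\ge0}\|\mathcal R(t)\|_{L^2_{-\beta}}\le C\varepsilon^{3/2}\big(\|f\|_{1/2}+\|f\|_{L^1L^2_\alpha}\big), \tag{3}
$$
$$
\sup_{t\ge0}\|\mathcal R(t)\|_{L^2(\mathbb R^3)}\le C\varepsilon\|f\|_0. \tag{4}
$$
*For every $\Omega$, neither power of $\varepsilon$ can be improved. Moreover, (3) is false if $\alpha=1/2$, if $\beta=1/2$, or if $\|f\|_{1/2}$ is replaced by $\|f\|_s$ with $s<1/2$.*

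By Cauchy–Schwarz, the second sum in (2) controls the norms in (3). So (3) contains (2). It also admits discontinuous sources such as $1_{[0,1]}(t)g(x)$.

A better rate requires a different approximation. We average the incident wave against $\mu$ and use $W$ as the spatial profile:
$$
h^\sharp(t)=\int v(\varepsilon y,t)\,d\mu(y),\qquad q^\sharp=-h^\sharp+K*h^\sharp,\qquad \mathcal R^\sharp=u-v-q^\sharp(t-|x|)\,W(x/\varepsilon).
$$

**Theorem 2.** *Let $\alpha,\beta>1/2$. Then*
$$
\sup_{t\ge0}\|\mathcal R^\sharp(t)\|_{L^2_{-\beta}}\le C\varepsilon^{2}\big(\|f\|_{1}+\|f\|_{L^1L^2_\alpha}\big), \tag{5}
$$
$$
\sup_{t\ge0}\|\mathcal R^\sharp(t)\|_{L^2(\mathbb R^3)}\le C\varepsilon^{3/2}\big(\|f\|_{1/2}+\|f\|_{L^1L^2_\alpha}\big). \tag{6}
$$

The next two theorems address the question in [1]. In both, $f\in L^1L^2$ is supported in $\{|x|\le R,\ 0\le t\le t_0\}$. We put $t_*=t_0+R+1$ and $\mathcal A=\{1<|x|<2\}$.

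**Theorem 3.** *Let $z_\pm=\pm\omega_M-i\gamma\varepsilon+O(\varepsilon^2)$ be the exact Minnaert resonances. Let $\Phi_\pm$ and $a_\pm$ be the resonant states and amplitudes defined in Section 7, and put $u_M=\sum_\pm a_\pm e^{-iz_\pm t}\Phi_\pm$. For every integer $N\ge0$,*
$$
\sup_{t>t_*}\|u(t)-u_M(t)\|_{L^2(|x|<t-t_*)}\le(C\varepsilon)^{N+1}\|\partial_t^Nf\|_0, \tag{7}
$$
*with $C$ independent of $N,R,t_0$.*

*Fix $f$ with $\hat h(\omega_M)\ne0$. Then $\|u(t)-u_M(t)\|_{L^2(\mathcal A)}/\|u_M(t)\|_{L^2(\mathcal A)}\to0$ as $\varepsilon\to0$, uniformly in the following ranges.*

1. *$t_*+2\le t\le\theta|\log\varepsilon|/(\gamma\varepsilon)$, if $\partial_t^Nf\in L^1L^2$ and $\theta<N$.*
2. *$t_*+2\le t\le c\,\varepsilon^{-1-1/\sigma}$ for some $c>0$, if $\|\partial_t^nf\|_0\le A^{n+1}(n!)^\sigma$ for all $n$, where $\sigma>1$.*

**Theorem 4.** *Let $\Omega$ be the unit ball. There is $\zeta=\zeta(\varepsilon)$ with $\operatorname{Re}\zeta\asymp\varepsilon^{-1}$ and $\operatorname{Im}\zeta=-\frac23\gamma\varepsilon+O(\varepsilon^3)$ such that, whenever $f$ vanishes for $|x|<1$,*
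$$
\|u(t)\|_{L^2(\mathcal A)}\ge c\,\varepsilon^2|\hat h(\zeta)|\,e^{t\operatorname{Im}\zeta}\qquad(t\ge t_*+2). \tag{8}
$$
*For each $N$ there is a fixed source with $\partial_t^Nf\in L^1L^2$ and $\hat h(\omega_M)\neq0$ that has the following property. If $\theta>3N+9$, then $\|u_M(t)\|_{L^2(\mathcal A)}/\|u(t)\|_{L^2(\mathcal A)}\to0$ as $\varepsilon\to0$, uniformly for $t\ge\theta|\log\varepsilon|/(\gamma\varepsilon)$.*

Thus the order $\varepsilon^{-1}|\log\varepsilon|$ in Theorem 3 is sharp. We do not determine the best constant $\theta$.

**Method.** We split the source at the time frequency $\delta/\varepsilon$. Above this frequency, self-adjointness alone gives a bound that is uniform in time, and no information on resonances is needed. Below it, the response of the bubble consists of two poles and a bounded holomorphic part. A scale-invariant smoothing estimate then turns $L^2$ bounds in frequency into bounds that are uniform in time.

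This last step uses the duality of Kato's smoothing theory [11] and a local energy estimate of Morawetz type [12]. Splitting in time frequency is used for small inclusions in [13]. The reduction to the constant mode in Section 3 is a variational form of an idea found in [6, 7, 9].

## 2. Free waves near a point

Let $\overline\Omega\subset\{|y|<\ell\}$. We assume $2\ell\varepsilon\le1$ and $k_\varepsilon\le1$. The operator $H=-k_\varepsilon\nabla\cdot\rho_\varepsilon^{-1}\nabla$ is nonnegative and self-adjoint in $\mathscr H=L^2(k_\varepsilon^{-1}dx)$, with form domain $H^1(\mathbb R^3)$. With $\Lambda=\sqrt{-\Delta}$,
$$
u(t)=\int_{-\infty}^t\frac{\sin((t-s)\sqrt H)}{\sqrt H}\,k_\varepsilon f(s)\,ds,\qquad v(t)=\int_{-\infty}^t\frac{\sin((t-s)\Lambda)}{\Lambda}f(s)\,ds. \tag{9}
$$

In Sections 2–5 we take $f$ in the Schwartz class $\mathscr S(\mathbb R;L^2)$, not necessarily causal, and define $u,v$ by (9). This suffices. Truncation and mollification in $t$ approximate a causal source, in each norm we use, by elements of $C_c^\infty((-1,\infty);L^2)$. For fixed $t$ and $\varepsilon$, the estimates pass to the limit by (9), (12) and Lemma 7 below.

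Let $D_t=i\partial_t$, which acts on $\hat g$ as multiplication by $\omega$. Fix $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and put $P_\lambda=\chi(D_t/\lambda)$. If $\hat g$ is supported in $[-\lambda,\lambda]$, then $g=P_{2\lambda}g$. Young's inequality then gives Bernstein's inequalities
$$
\|\partial_tg\|_{L^1Y}\le C_B\lambda\|g\|_{L^1Y},\quad \|g\|_{L^2Y}\lesssim\lambda^{1/2}\|g\|_{L^1Y},\quad \|g\|_{L^\infty Y}\lesssim\lambda^{1/2}\|g\|_{L^2Y}.
$$
Write $f=\sum_{j\ge0}f_j$, where $f_0=P_1f$ and $f_j=(P_{2^j}-P_{2^{j-1}})f$. Then
$$
\sum_j2^{j/2}\|f_j\|_0\lesssim\|f\|_{1/2}\lesssim\|f\|_1. \tag{10}
$$
Indeed, for $j\ge1$ the convolution kernel $\psi_j$ defining $f_j$ has mean zero, and $\sum_j2^{j/2}|\psi_j(\tau)|\lesssim|\tau|^{-3/2}$.

Let $X=H^1(\Omega)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing of $X^*$ with $X$. Define
$$
\Gamma\varphi=\varphi(\varepsilon\,\cdot)|_\Omega,\qquad V=\Gamma v .
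$$
We regard scalars as constant elements of $X$. Note that $h^\sharp=\langle\mu,V\rangle$. The inequalities of Morrey, Hölder and Sobolev give, for $\varphi\in H^2(\mathbb R^3)$,
$$
\|\Gamma\varphi-\varphi(0)\|_X\lesssim\varepsilon^{1/2}\|\nabla\varphi\|_{L^6}\lesssim\varepsilon^{1/2}\|\Delta\varphi\|_{L^2}. \tag{11}
$$

**Lemma 5.** *If $\phi(t)=e^{\pm it\Lambda}\Lambda^{-1}g$, then $\sup_x\|\phi(x,\cdot)\|_{L^2(\mathbb R)}+\|\Gamma\phi\|_{L^2X}\lesssim\|g\|_{L^2}$. Moreover,*
$$
\sup_x\|v(x,\cdot)\|_{L^2(\mathbb R)}+\|V\|_{L^2X}\lesssim\|f\|_0, \tag{12}
$$
$$
\|h\|_{L^\infty}\lesssim\|f\|_{1/2},\qquad \|h\|_{L^1}\lesssim\|f\|_{L^1L^2_\alpha}\quad(\alpha>\tfrac12). \tag{13}
$$

*Proof.* Let $\mathcal F$ be the spatial Fourier transform. By density, assume $\mathcal Fg\in C_c^\infty$. In polar coordinates,
$$
\phi(x,t)=c\int_0^\infty e^{\pm itr}\,r\int_{S^2}e^{irx\cdot\vartheta}\mathcal Fg(r\vartheta)\,d\vartheta\,dr .
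$$
Plancherel in $t$ and Cauchy–Schwarz on $S^2$ bound $\|\phi(x,\cdot)\|_{L^2}$. This also bounds $\|\Gamma\phi\|_{L^2L^2(\Omega)}$.

Since $\|\nabla\Gamma\phi\|^2_{L^2(\Omega)}=\varepsilon^{-1}\|\nabla\phi\|^2_{L^2(\varepsilon\Omega)}$, it remains to prove
$$
\int_{\mathbb R}\int_{|x|<r}|e^{\pm it\Lambda}g|^2\,dx\,dt\lesssim r\|g\|^2_{L^2}
$$
and to apply this to $\nabla\Lambda^{-1}g$. After splitting $g$ into six pieces and rotating, we may assume $\xi_1\ge|\xi|/\sqrt3$ on the support of $\mathcal Fg$. There the map $\xi\mapsto(|\xi|,\xi_2,\xi_3)$ is injective, with Jacobian in $[3^{-1/2},1]$. Plancherel in $(t,x_2,x_3)$ bounds the integral over these variables by $C\|g\|_{L^2}^2$, for each $x_1$. Now integrate over $|x_1|<r$.

Minkowski's inequality in (9) gives (12). Applying (12) and Bernstein's inequality to each $f_j$, and summing by (10), bounds $\|h\|_{L^\infty}$. Finally, $\|h\|_{L^1}\le\iint|f|/(4\pi|y|)\,dy\,dt$, and $|y|^{-1}\in L^2_{-\alpha}$. ∎

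**Lemma 6.** *We have*
$$
\|V-h\|_{L^\infty X}\lesssim\varepsilon^{1/2}\|f\|_1,\qquad \|V-h\|_{L^2X}\lesssim\varepsilon^{1/2}\|f\|_{1/2}. \tag{14}
$$
*If $\hat f$ is supported in $|\omega|\le\lambda$, then $V-h=V^a+V^b$, where*
$$
\|V^a\|_{L^2X}\lesssim\min(1,\varepsilon\lambda)\|f\|_0,\qquad \|V^b\|_{L^1X}+\lambda^{-1/2}\|V^b\|_{L^2X}\lesssim\varepsilon^{1/2}\|f\|_0. \tag{15}
$$

*Proof.* Both $\partial_t^2v(t)$ and $f(t)$ have $L^2$ norm at most $\|\partial_tf\|_0$. So (11) gives the first bound in (14).

For (15), let $f^a=1_{\{\Lambda\le2C_B\lambda\}}f$ and $f^b=f-f^a$. Let $v^a,v^b$ be the corresponding free waves, and let $V^a,V^b$ be their contributions to $V-h$. Applying (12) to $\nabla f^a$ gives $\sup_x\|\nabla v^a(x,\cdot)\|_{L^2}\lesssim\lambda\|f\|_0$. Hence $\|V^a\|_{L^2X}\lesssim\varepsilon\lambda\|f\|_0$. The bound $\|V^a\|_{L^2X}\lesssim\|f\|_0$ follows directly from (12).

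Next, $\|(\Lambda^{-2}\partial_t^2)^nf^b\|_0\le4^{-n}\|f\|_0$. Repeated integration by parts in (9) therefore gives
$$
v^b=\Lambda^{-2}\sum_{n\ge0}(-\Lambda^{-2}\partial_t^2)^nf^b,\qquad\text{so}\qquad\|\Delta v^b\|_0\le\tfrac43\|f\|_0 .
$$
Now (11) bounds $V^b$ in $L^1X$, and Bernstein's inequality bounds it in $L^2X$.

By (15), the contribution of $f_j$ to $\|V-h\|_{L^2X}$ is at most $C(\varepsilon2^j)^{1/2}\|f_j\|_0$. Summing by (10) completes the proof of (14). ∎

We next estimate waves radiated from the bubble. Let $E=\delta(t-|x|)/(4\pi|x|)$. Its Fourier transform in time is $E_\omega(x)=e^{i\omega|x|}/(4\pi|x|)$. For $F\in X^*$, let $\Gamma^*F\in H^{-1}(\mathbb R^3)$ be the functional $\varphi\mapsto\langle F,\Gamma\varphi\rangle$. For $\Sigma\in L^2_{\rm loc}(\mathbb R;X^*)$ and a scalar function $p$, define
$$
\mathcal S\Sigma=E*(\varepsilon\Gamma^*\Sigma),\qquad \mathcal Wp(x,t)=p(t-|x|)\,W(x/\varepsilon).
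$$
We also use the norms
$$
\|g\|_*=\sup_{r\ge0}\|g\|_{L^2(r<|x|<r+1)},\qquad \|p\|_{\rm ul}=\sup_{t}\|p\|_{L^2(t,t+1)},
$$
the second also for vector-valued $p$. For $\beta>1/2$ we have $\|g\|_{L^2_{-\beta}}\lesssim\|g\|_*\le\|g\|_{L^2}$.

**Lemma 7.** *The following hold uniformly in $t$.*

1. *$\|\mathcal S\Sigma(t)\|_{L^2}\lesssim\varepsilon\|\Sigma\|_{L^2((-\infty,t);X^*)}$ and $\|\mathcal S\Sigma(t)\|_*\lesssim\varepsilon\|\Sigma\|_{\rm ul}$.*
2. *If $\Sigma\in H^1(\mathbb R;X^*)$ and $\langle\Sigma,1\rangle\equiv0$, then $\|\mathcal S\Sigma(t)\|_{L^2}\lesssim\varepsilon^{3/2}\|\Sigma(t)\|_{X^*}+\varepsilon^2\|\partial_t\Sigma\|_{L^2X^*}$.*
3. *$\|\mathcal Wp(t)\|_{L^2}\lesssim\varepsilon\|p\|_{L^2}$ and $\|(\mathfrak c\,\mathcal S(p\mu)-\mathcal Wp)(t)\|_{L^2}\lesssim\varepsilon^2\|p'\|_{L^2}$. Both bounds also hold with $\|\cdot\|_*$ on the left and $\|\cdot\|_{\rm ul}$ on the right.*

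*Proof.* For $g\in C_c^\infty$, put $\phi(s)=\sin(s\Lambda)\Lambda^{-1}g$. Then
$$
\int\mathcal S\Sigma(x,t)\,g(x)\,dx=\varepsilon\int_0^\infty\langle\Sigma(t-s),\Gamma\phi(s)\rangle\,ds. \tag{16}
$$
Lemma 5 gives the first bound in part 1. It also extends (16) to all $g\in L^2$ when $\Sigma\in L^2X^*$. If $g$ is supported in $r<|x|<r+1$, Huygens' principle restricts the integral to $r-1\le s\le r+2$. This gives the second bound.

For part 2, take $\mathcal Fg\in C_c^\infty(\mathbb R^3\setminus\{0\})$ and put $\psi(s)=\cos(s\Lambda)\Lambda^{-2}g$. Since $\phi=-\partial_s\psi$, the right side of (16) equals
$$
\varepsilon\langle\Sigma(t),\Gamma\psi(0)\rangle-\varepsilon\int_0^\infty\langle\partial_t\Sigma(t-s),\Gamma\psi(s)\rangle\,ds .
$$
If $\langle F,1\rangle=0$, then $|\langle F,U\rangle|\lesssim\|F\|_{X^*}\|\nabla U\|_{L^2(\Omega)}$ by Poincaré's inequality. By (11), $\|\nabla\Gamma\psi(0)\|_{L^2(\Omega)}\lesssim\varepsilon^{1/2}\|g\|_{L^2}$. By Lemma 5,
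$$
\|\nabla\Gamma\psi\|_{L^2L^2(\Omega)}\lesssim\varepsilon\sup_x\|\nabla\psi(x,\cdot)\|_{L^2}\lesssim\varepsilon\|g\|_{L^2}.
$$
Part 2 follows.

For part 3, the bounds on $\mathcal Wp$ follow from $W(y)\lesssim1/|y|$. Also,
$$
(\mathfrak c\,\mathcal S(p\mu)-\mathcal Wp)(x,t)=\varepsilon\mathfrak c\int\frac{p(t-|x-\varepsilon y|)-p(t-|x|)}{4\pi|x-\varepsilon y|}\,d\mu(y).
$$
The numerator has modulus at most $\int_{|s|\le\ell\varepsilon}|p'(t+s-|x-\varepsilon y|)|\,ds$. Use Minkowski's inequality in $(s,y)$, and then polar coordinates centred at $\varepsilon y$. ∎

## 3. The response of the bubble at low frequency

Write $\kappa=\varepsilon\omega$, and define $L_\kappa:X\to X^*$ by
$$
\langle L_\kappa U,U'\rangle=\Big(\frac1{\rho_1\varepsilon^2}-1\Big)\int_\Omega\nabla U\cdot\nabla U'-\kappa^2\Big(\frac1{k_1\varepsilon^2}-1\Big)\int_\Omega UU'.
$$
By scaling, the weak form of the first equation in (1) is
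$$
(\partial_t^2-\Delta)u=f+\varepsilon\Gamma^*\Sigma,\qquad \Sigma=-L_{\varepsilon D_t}\Gamma u. \tag{17}
$$

Regard $F\in X^*$ as a distribution supported in $\overline\Omega$, and put $G_\kappa F=(E_\kappa*F)|_\Omega$. Since $\varepsilon E_\omega(\varepsilon y)=E_\kappa(y)$,
$$
\widehat{\Gamma\mathcal S\Sigma}=G_\kappa\hat\Sigma. \tag{18}
$$
Only a compactly supported part of $E$ contributes to $\Gamma\mathcal S\Sigma$, so (18) holds on the real frequency axis.

The restriction map $\dot H^1(\mathbb R^3)\to X$ is bounded and onto. Hence $\langle\overline F,G_0F\rangle=\|F\|^2_{\dot H^{-1}}\asymp\|F\|_{X^*}^2$, and $G_0:X^*\to X$ is invertible. The series
$$
E_\kappa-E_0=\sum_{n\ge1}\frac{(i\kappa)^n|y|^{n-1}}{4\pi\,n!}
$$
converges in $W^{2,1}_{\rm loc}$, so $G_\kappa:X^*\to X$ is entire in $\kappa$. Therefore $T_\kappa=G_\kappa^{-1}$ is holomorphic near $0$. It is symmetric for the bilinear pairing.

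Write $(e\otimes e)U=\langle e,U\rangle e$. Since $G_0(\mathfrak c\mu)=1$,
$$
T_01=\mathfrak c\mu,\qquad T_\kappa=T_0-\frac{i\kappa\mathfrak c^2}{4\pi}\,\mu\otimes\mu+O(|\kappa|^2). \tag{19}
$$
Define
$$
B(\omega)=L_\kappa+T_\kappa,\qquad \mathcal M(\omega)=T_\kappa B(\omega)^{-1}T_\kappa-T_\kappa,\qquad \eta(t)=1_{\{t>0\}}e^{-\gamma\varepsilon t/2}.
$$

**Proposition 8.** *There is $\delta>0$, independent of $\varepsilon$, with the following properties. In $|\kappa|\le2\delta$, the operator $B(\omega)$ is invertible except at two points $z_\pm=\pm\omega_M-i\gamma\varepsilon+O(\varepsilon^2)$. For $|\kappa|<2\delta$,*
$$
\mathcal M(\omega)=\sum_\pm\frac{i\nu_\pm\,e_\pm\otimes e_\pm}{\omega-z_\pm}+\sum_{n\ge0}\mathcal H_n\kappa^n, \tag{20}
$$
*where*
$$
\nu_\pm=\pm\frac{i\omega_M}{2\mathfrak c}+O(\varepsilon),\quad e_\pm=\mathfrak c\mu+O(\varepsilon),\quad \|\mathcal H_n\|\lesssim(2\delta)^{-n},\quad \mathcal H_0=-T_0+O(\varepsilon).
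$$
*The first sum in (20) is the Fourier transform of $\mathcal K(t)=1_{\{t>0\}}\sum_\pm\nu_\pm e^{-iz_\pm t}e_\pm\otimes e_\pm$, and*
$$
\|\mathcal K(t)-\mathfrak cK(t)\,\mu\otimes\mu\|_{X\to X^*}\lesssim\varepsilon\,\eta(t). \tag{21}
$$

*Proof.* **Reduction to a scalar.** Let $X_0=\{U\in X:\int_\Omega U=0\}$. Choose $\delta$ and then $\varepsilon_0$ small. Poincaré's inequality gives
$$
\operatorname{Re}\langle BU,\overline U\rangle\gtrsim\varepsilon^{-2}\|U\|_X^2\qquad(U\in X_0,\ |\kappa|\le3\delta).
$$
By Lax–Milgram, each $F\in X^*$ determines a unique $QF\in X_0$ such that $BQF-F$ vanishes on $X_0$. The operator $Q$ is holomorphic in $\omega$, and $\|Q\|\lesssim\varepsilon^2$.

Put $\psi=1-QT_\kappa1$. Since $L_\kappa1$ vanishes on $X_0$, so does $B\psi$. Thus the decomposition $X=\mathbb C\psi\oplus X_0$ is orthogonal for the symmetric form of $B$. It follows that $B$ is invertible exactly when $d(\omega):=\langle B\psi,\psi\rangle$ is nonzero. In that case $B^{-1}F=QF+d^{-1}\langle F,\psi\rangle\psi$. Setting $e(\omega)=T_\kappa\psi$, we get
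$$
\mathcal M=-T_\kappa+T_\kappa QT_\kappa+d^{-1}e\otimes e,\qquad e=\mathfrak c\mu+O(|\kappa|+\varepsilon^2). \tag{22}
$$

**Zeros of $d$.** We have
$$
d=\langle B1,\psi\rangle=-\kappa^2\Big(\frac1{k_1\varepsilon^2}-1\Big)|\Omega|+\langle T_\kappa1,1\rangle+O(\varepsilon^2).
$$
Let $p_0(\omega)=\omega_M^2-(\omega+i\gamma\varepsilon)^2$, whose zeros are $z_\pm^0=\pm\omega_M-i\gamma\varepsilon$. By (19) and the definitions of $\omega_M$ and $\gamma$,
$$
\frac{\omega_M^2}{\mathfrak c}\,d(\omega)=p_0(\omega)+O\big(\varepsilon^2(1+|\omega|^2)\big). \tag{23}
$$
On the other hand,
$$
|p_0(\omega)|\gtrsim(1+|\omega|^2)\min\big(1,|\omega-z_+^0|,|\omega-z_-^0|\big).
$$
So, for a large fixed $C_1$, the error in (23) is at most $|p_0|/2$ outside the discs $|\omega-z^0_\pm|<C_1\varepsilon^2$. By Rouché's theorem, $d$ has one simple zero $z_\pm$ in each disc and no other zero.

Cauchy's estimate applied to (23) gives $d'(z_\pm)=\mp2\mathfrak c/\omega_M+O(\varepsilon^2)$. Define $\nu_\pm=-i/d'(z_\pm)$ and $e_\pm=e(z_\pm)$. They have the stated expansions.

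**The regular part.** The function
$$
d^{-1}e\otimes e-\sum_\pm\frac{i\nu_\pm\,e_\pm\otimes e_\pm}{\omega-z_\pm}
$$
is holomorphic. It is $O(\varepsilon)$ on the circle $|\omega|=2\delta/\varepsilon$, and hence also inside. By (22), the regular part of $\mathcal M$ is $-T_\kappa+O(\varepsilon)$ for $|\kappa|\le2\delta$. Cauchy's estimates give the assertions on $\mathcal H_n$.

Finally, (21) follows from the expansions of $\nu_\pm$, $e_\pm$ and $K$, together with
$$
|e^{-iz_\pm t}-e^{-iz^0_\pm t}|\lesssim\varepsilon^2t\,e^{-3\gamma\varepsilon t/4}\lesssim\varepsilon\,\eta(t)\qquad(t>0).\qquad∎
$$

## 4. An expansion to every order, for all times

**Theorem 9.** *For $N\ge0$, let $\Sigma_N=\mathcal K*V+\sum_{n<N}\mathcal H_n(\varepsilon D_t)^nV$. Then*
$$
\|u-v-\mathcal S\Sigma_N\|_{L^\infty L^2}\le(C\varepsilon)^{N+1}\|\partial_t^Nf\|_0, \tag{24}
$$
*with $C$ independent of $N$.*

*Proof.* Put $\chi_\delta(\kappa)=\chi(\kappa/\delta)$, $f^{\rm lo}=\chi_\delta(\varepsilon D_t)f$ and $f^{\rm hi}=f-f^{\rm lo}$. Split $u,v,V$ accordingly.

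**High frequencies.** Let $m_N(\kappa)=(1-\chi_\delta(\kappa))(-i\kappa)^{-N-1}$. Then $f^{\rm hi}=\partial_tF$, where
$$
F=\varepsilon^{N+1}m_N(\varepsilon D_t)\partial_t^Nf\in\mathscr S(\mathbb R;L^2).
$$
The inverse Fourier transform of $m_N$ has $L^1$ norm $\lesssim\|m_N\|_{H^1(\mathbb R)}\le C^{N+1}$. Hence $\|F\|_0\le(C\varepsilon)^{N+1}\|\partial_t^Nf\|_0$.

Integrating by parts in (9),
$$
u^{\rm hi}(t)=\int_{-\infty}^t\cos\big((t-s)\sqrt H\big)\,k_\varepsilon F(s)\,ds .
$$
Since $k_\varepsilon\le1$, we have $\|g\|_{L^2}\le\|g\|_{\mathscr H}$ and $\|k_\varepsilon g\|_{\mathscr H}\le\|g\|_{L^2}$. Thus $\|u^{\rm hi}\|_{L^\infty L^2}\le\|F\|_0$. The same bound holds for $v^{\rm hi}$.

**Low frequencies.** Define $\Sigma$ by $\hat\Sigma=\chi_\delta(\kappa)\mathcal M(\omega)\hat V$, and put $w=\mathcal S\Sigma$. We claim that $u^{\rm lo}=v^{\rm lo}+w$.

The function $\mathcal M$ has no real pole, so $\Sigma$ and all its derivatives lie in $L^2X^*$. By Lemma 7, $w\in C^\infty(\mathbb R;L^2)$, and $w$ and all its time derivatives tend to $0$ as $t\to-\infty$. The same holds in $H^1$, because
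$$
(1-\Delta)w=w-\partial_t^2w+\varepsilon\Gamma^*\Sigma .
$$
Let $U=\Gamma(v^{\rm lo}+w)$. By (18),
$$
\hat U=(1+G_\kappa\mathcal M)\hat V^{\rm lo}=B^{-1}T_\kappa\hat V^{\rm lo},\qquad\text{so}\qquad L_\kappa\hat U=T_\kappa\hat V^{\rm lo}-T_\kappa\hat U=-\hat\Sigma .
$$
Therefore $v^{\rm lo}+w$ solves (17) with source $f^{\rm lo}$. Its difference from $u^{\rm lo}$ solves the homogeneous equation, and the energy and $L^2$ norm of this difference tend to $0$ as $t\to-\infty$. Conservation of energy proves the claim.

**Comparison with $\Sigma_N$.** By (20),
$$
\hat\Sigma-\hat\Sigma_N=\Big[\chi_\delta\sum_{n\ge N}\mathcal H_n\kappa^n-(1-\chi_\delta)\Big(\hat{\mathcal K}+\sum_{n<N}\mathcal H_n\kappa^n\Big)\Big]\hat V .
$$
The first term in brackets is supported in $|\kappa|\le\delta$. The second is supported in $|\kappa|\ge\delta/2$, where $\|\hat{\mathcal K}\|\lesssim1$. Summing geometric series bounds the bracket by $C(2|\kappa|/\delta)^N$. By Plancherel and (12),
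$$
\|\Sigma-\Sigma_N\|_{L^2X^*}\lesssim(2\varepsilon/\delta)^N\|\partial_t^Nf\|_0 .
$$
Part 1 of Lemma 7 completes the proof. ∎

## 5. Proof of the estimates (3)–(6)

### 5.1 The corrected approximation

Write $\mathcal R^\sharp=\mathcal R_1+\mathcal R_2$, where
$$
\mathcal R_1=u-v-\mathcal S(\mathcal K*V)+\mathcal Wh^\sharp,\qquad \mathcal R_2=\mathcal S(\mathcal K*V)-\mathcal W(K*h^\sharp).
$$
We first show that
$$
\|\mathcal R_1\|_{L^\infty L^2}\lesssim\varepsilon^{1+s}\|f\|_s\qquad(s=0,\tfrac12,1). \tag{25}
$$
The case $s=0$ follows from (24) with $N=0$, (12) and Lemma 7.

For $s=1$, use (24) with $N=1$ and the identity $T_01=\mathfrak c\mu$. In $L^\infty L^2$,
$$
\mathcal R_1=\mathcal S\big((\mathcal H_0+T_0)V\big)-\mathcal S\big(T_0(V-h^\sharp)\big)-\big[\mathfrak c\,\mathcal S(h^\sharp\mu)-\mathcal Wh^\sharp\big]+O(\varepsilon^2\|f\|_1).
$$
The first and third terms are $O(\varepsilon^2\|f\|_1)$, by parts 1 and 3 of Lemma 7 and by (12) applied to $f$ and $\partial_tf$. For the second term, note that
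$$
\langle T_0(V-h^\sharp),1\rangle=\mathfrak c\langle\mu,V-h^\sharp\rangle=0,\qquad \|V-h^\sharp\|_X\lesssim\|V-h\|_X .
$$
So part 2 of Lemma 7, with (14) and (12), bounds it by $C\varepsilon^2\|f\|_1$.

By these two cases, $f_j$ contributes at most $C\varepsilon\min(1,\varepsilon2^j)\|f_j\|_0\le C\varepsilon^{3/2}2^{j/2}\|f_j\|_0$. Then (10) gives the case $s=\frac12$.

Next,
$$
\mathcal R_2=\mathcal S\big((\mathcal K-\mathfrak cK\mu\otimes\mu)*V\big)+\big[\mathfrak c\,\mathcal S((K*h^\sharp)\mu)-\mathcal W(K*h^\sharp)\big].
$$
Let $J=\eta*\|V(\cdot)\|_X$. Since $|K'(t)|\lesssim\eta(t)$ for $t>0$, we have $|(K*h^\sharp)'|\lesssim|h^\sharp|+J$. By (21) and Lemma 7,
$$
\|\mathcal R_2(t)\|_{L^2}\lesssim\varepsilon^2\big(\|J\|_{L^2}+\|f\|_0\big),\qquad \|\mathcal R_2(t)\|_*\lesssim\varepsilon^2\big(\|J\|_{L^\infty}+\|f\|_0\big). \tag{26}
$$
We have $\|\eta\|_{L^p}\lesssim\varepsilon^{-1/p}$ and $\|V\|_X\lesssim|h|+\|V-h\|_X$. Young's inequality, (13) and (14) give
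$$
\|J\|_{L^\infty}+\varepsilon^{1/2}\|J\|_{L^2}\lesssim\|h\|_{L^1}+\varepsilon^{-1/2}\|V-h\|_{L^2X}\lesssim\|f\|_{L^1L^2_\alpha}+\|f\|_{1/2}.
$$
Together with (25) and (26), this proves Theorem 2.

Young's inequality and (12) also give $\|J\|_{L^2}\lesssim\varepsilon^{-1}\|f\|_0$. Hence
$$
\|\mathcal R^\sharp\|_{L^\infty L^2}\lesssim\varepsilon\|f\|_0. \tag{27}
$$

### 5.2 The point-scatterer approximation

Put $W_1(y)=W(y)-\mathfrak c/(4\pi|y|)$. Then $|W_1(y)|\lesssim\min(|y|^{-1},|y|^{-2})$, so $W_1\in L^2(\mathbb R^3)$. Also $W_1\ne0$, because $W$ is bounded. By definition,
$$
\mathcal R=\mathcal R^\sharp+\mathcal W(q^\sharp-q)+q(t-|x|)\,W_1(x/\varepsilon). \tag{28}
$$

**The second term.** Let $g=h^\sharp-h=\langle\mu,V-h\rangle$, so that $q^\sharp-q=-g+K*g$. By (12) and (14),
$$
\|g\|_{L^2}\lesssim\min\big(\|f\|_0,\ \varepsilon^{1/2}\|f\|_{1/2}\big).
$$
Fix $\lambda=4\omega_M$. The function $\hat K=1+\omega^2/p_0(\omega)$ is uniformly bounded for real $|\omega|\ge2\omega_M$. Hence $\|K*(1-P_\lambda)g\|_{L^2}\lesssim\|g\|_{L^2}$.

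Applying (15) to $P_\lambda f$ gives $P_\lambda g=g^a+g^b$, with $\|g^a\|_{L^2}\lesssim\varepsilon\|f\|_0$ and $\|g^b\|_{L^1}\lesssim\varepsilon^{1/2}\|f\|_0$. Since $|K|\lesssim\eta$,
$$
\|K*P_\lambda g\|_{L^\infty}+\varepsilon^{1/2}\|K*P_\lambda g\|_{L^2}\lesssim\varepsilon^{1/2}\|f\|_0 .
$$
Altogether,
$$
\|q^\sharp-q\|_{\rm ul}\lesssim\varepsilon^{1/2}\|f\|_{1/2},\qquad \|q^\sharp-q\|_{L^2}\lesssim\|f\|_0 .
$$
By Lemma 7, the second term of (28) satisfies the bounds (3) and (4).

**The third term.** Its $L^2$ norm is at most
$$
C\varepsilon^{3/2}\|q\|_{L^\infty}\lesssim\varepsilon^{3/2}\big(\|h\|_{L^\infty}+\|h\|_{L^1}\big).
$$
With (13) and (6), this proves (3).

Alternatively, use $|W_1(y)|\lesssim|y|^{-1}$ for the part $-h$ of $q$, and $W_1\in L^2$ for the part $K*h$. The same norm is then at most
$$
C\varepsilon\|h\|_{L^2}+C\varepsilon^{3/2}\|K\|_{L^2}\|h\|_{L^2}\lesssim\varepsilon\|f\|_0 .
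$$
With (27), this proves (4). ∎

## 6. Optimality in Theorem 1

**The rate in (3).** Fix $f\in C_c^\infty(\mathbb R^3\times(0,\infty))$. Then $v$ is smooth, so $h^\sharp-h=O(\varepsilon)$, with support in a fixed interval. Hence $q^\sharp-q=O(\varepsilon)$ uniformly. As $\varepsilon\to0$, the function $q$ converges locally uniformly to
$$
q_0(t)=-h(t)+\omega_M\int_0^t\sin(\omega_M(t-s))\,h(s)\,ds .
$$
By (5), (28) and dominated convergence,
$$
\lim_{\varepsilon\to0}\varepsilon^{-3/2}\|\mathcal R(t)\|_{L^2(|x|<1)}=\|W_1\|_{L^2}\,|q_0(t)|\qquad\text{for each }t. \tag{29}
$$
Since $q_0''+\omega_M^2q_0=-h''$, we have $q_0\not\equiv0$ whenever $h\not\equiv0$. So the rate $\varepsilon^{3/2}$ is attained by every such source.

By (29), any norm of $f$ for which (3) holds must control $\|q_0\|_{L^\infty}$. We use this twice.

**The regularity.** Take $f$ as above with $h\not\equiv0$. Replace it by $\lambda^2f(\lambda x,\lambda t)$ and let $\lambda\to\infty$. Then $h(t)$ becomes $h(\lambda t)$, so the new $\|q_0\|_{L^\infty}$ is at least $\|h\|_{L^\infty}-O(1/\lambda)$. The norm $\|\cdot\|_s+\|\cdot\|_{L^1L^2_\alpha}$ of the new source is $O(\lambda^{s-1/2})$. Hence $s<1/2$ is impossible.

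**The weight $\alpha$.** For large $t$,
$$
q_0(t)=\frac{i\omega_M}2\big(\hat h(\omega_M)e^{-i\omega_Mt}-\hat h(-\omega_M)e^{i\omega_Mt}\big),
$$
so $\|q_0\|_{L^\infty}\ge\frac{\omega_M}2|\hat h(\omega_M)|$. Fix a real $a\in C_c^\infty((0,1))$ with $\hat a(\omega_M)\ne0$, and take $f=a(t)g(x)$ with $g\in C_c^\infty$. Then $\hat h(\omega_M)=\hat a(\omega_M)\int E_{\omega_M}g\,dx$. This functional is unbounded for the $L^2_{1/2}$ norm, because $E_{\omega_M}\notin L^2_{-1/2}$. Hence $\alpha=1/2$ is impossible.

**The weight $\beta$ and the rate in (4).** Choose $\varphi\in C_c^\infty(\mathbb R^3)$ equal to a multiple of $|y|^2$ near $\overline\Omega\cup\{0\}$, with $\int\varphi\,d\mu=1$. With $a$ as above, put
$$
v=\varepsilon^{1/2}a(t)\,\varphi(x/\varepsilon),\qquad f=(\partial_t^2-\Delta)v .
$$
Then $\|f\|_1+\|f\|_{L^1L^2_\alpha}\lesssim1$, $h=0$ and $h^\sharp=\varepsilon^{1/2}a$. By (28) and (6), $\mathcal R=\mathcal Wq^\sharp+O(\varepsilon^{3/2})$ in $L^\infty L^2$. For $1\le s\le1/\varepsilon$,
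$$
q^\sharp(s)=\varepsilon^{1/2}e^{-\gamma\varepsilon s}\Big(\omega_M|\hat a(\omega_M)|\sin\big(\omega_Ms-\arg\hat a(\omega_M)\big)+O(\varepsilon)\Big).
$$
Also $W(x/\varepsilon)\asymp\varepsilon/|x|$ for $|x|\ge1$. Take $t=1/\varepsilon$ and integrate over $1<|x|<t-1$. This gives
$$
\|\mathcal R(t)\|_{L^2}\gtrsim\varepsilon,\qquad \|\mathcal R(t)\|_{L^2_{-1/2}}\gtrsim\varepsilon^{3/2}|\log\varepsilon|^{1/2}.
$$
The proof of Theorem 1 is complete. ∎

## 7. Beyond the lifetime

### Proof of Theorem 3

By Huygens' principle, $v(x,t)=0$ for $t-|x|>t_0+R$. Hence $V(t)=0$ for $t>t_0+R+\ell\varepsilon$, and $\hat V$ is entire. Define
$$
\Phi_\pm(x)=(E_{\varepsilon z_\pm}*e_\pm)(x/\varepsilon),\qquad a_\pm=\nu_\pm\langle e_\pm,\hat V(z_\pm)\rangle .
$$
Then $e^{-iz_\pm t}\Phi_\pm=\mathcal S(e^{-iz_\pm t}e_\pm)$.

In the notation of Proposition 8, at $\omega=z_\pm$ we have $\Gamma\Phi_\pm=\psi$ and $B\psi=0$. Thus $e_\pm=-L_\kappa\Gamma\Phi_\pm$. By (17), $e^{-iz_\pm t}\Phi_\pm$ is a nonzero outgoing solution of the homogeneous equation. So $\Phi_\pm$ is a resonant state.

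For $t>t_0+R+\ell\varepsilon$, the terms of $\Sigma_N$ that contain $\mathcal H_n$ vanish. Therefore, for every $N$,
$$
\Sigma_N(t)=\sum_\pm a_\pm e^{-iz_\pm t}e_\pm .
$$
Near $(x,t)$, the wave $\mathcal S\Sigma_N$ depends only on $\Sigma_N$ at times within $\ell\varepsilon$ of $t-|x|$. Hence $v=0$ and $\mathcal S\Sigma_N=u_M$ in $|x|<t-t_*$. Now (7) follows from (24).

Fix $f$. The function $\hat v(z)=E_z*\hat f(z)$ is entire with values in $H^2_{\rm loc}$. Applying (11) after a spatial cutoff gives
$$
a_\pm=\pm\tfrac{i}{2}\,\omega_M\,\hat h(\pm\omega_M)+O(\varepsilon^{1/2}).
$$
On $\mathcal A$ we have
$$
\Phi_\pm(x)=\varepsilon\langle e_\pm,E_{z_\pm}(x-\varepsilon\,\cdot)\rangle=\varepsilon\mathfrak c\,E_{\pm\omega_M}(x)+O(\varepsilon^2).
$$
The functions $E_{\pm\omega_M}$ are linearly independent on $\mathcal A$. So, if $\hat h(\omega_M)\ne0$ and $\varepsilon$ is small,
$$
\varepsilon e^{-(\gamma+C\varepsilon)\varepsilon t}\lesssim\|u_M(t)\|_{L^2(\mathcal A)}\lesssim\varepsilon e^{-(\gamma-C\varepsilon)\varepsilon t}\qquad(t\ge0). \tag{30}
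$$

In range 1, (7) and (30) bound the relative error by $O(\varepsilon^{N-\theta})$. In range 2, choose $N=\lfloor(eCA\varepsilon)^{-1/\sigma}\rfloor$ in (7). The right side of (7) is then at most $CA\varepsilon\,e^{-N}$. By (30), the relative error tends to $0$ if $c$ is small enough. ∎

### Proof of Theorem 4

For the unit ball, $\mathfrak c=4\pi$, $\omega_M^2=3k_1$ and $\gamma=3k_1/2$. Averaging over rotations commutes with (1), preserves $h$, and does not increase $L^2(\mathcal A)$ norms. So it suffices to prove (8) for radial $f$.

**The outgoing profile.** For $r=|x|>\varepsilon$, the function $r(u-v)$ solves the one-dimensional wave equation and vanishes for $t<0$. Hence
$$
u-v=\frac{b(t-r+\varepsilon)}{r}\qquad(r>\varepsilon).
$$
By (9) and the trace theorem, $b$ is causal and grows at most linearly.

Put $j(\xi)=\sin\xi/\xi$, $c_1=\sqrt{k_1/\rho_1}$, $\tau=\rho_1\varepsilon^2$ and $\xi=\kappa/c_1$. Let $\operatorname{Im}\omega>0$. Then $\hat v=\hat h(\omega)j(\omega r)$ for $r<1$, and $\hat u$ is a multiple of $j(\omega r/c_1)$ for $r<\varepsilon$. At $r=\varepsilon$, $\hat u$ is continuous, and its inner radial derivative is $\tau$ times the outer one. Eliminating the interior amplitude gives
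$$
\mathsf D(\kappa)\,\hat b(\omega)=\varepsilon\,\mathsf N(\kappa)\,\hat h(\omega), \tag{31}
$$
where
$$
\mathsf D=\xi j'(\xi)+\tau(1-i\kappa)j(\xi),\qquad \mathsf N=\tau j(\xi)\,\kappa j'(\kappa)-\xi j'(\xi)\,j(\kappa).
$$

**A slowly decaying mode.** Let $\xi_*$ be the first positive zero of $j'$. Then $j''(\xi_*)=-j(\xi_*)\ne0$. By the implicit function theorem, $\mathsf D$ has a zero $\kappa_1=c_1\xi_1$ with
$$
\xi_1=\xi_*+\tau(\xi_*^{-1}-ic_1)+O(\tau^2).
$$
Put $\zeta=\kappa_1/\varepsilon$. This is the first radial member of the Fabry–Pérot family of [2]. It satisfies
$$
\operatorname{Im}\zeta=-k_1\varepsilon+O(\varepsilon^3)=-\tfrac23\gamma\varepsilon+O(\varepsilon^3).
$$
Using $\mathsf D(\kappa_1)=0$ and $\kappa j'(\kappa)+j(\kappa)=\cos\kappa$, we find $\mathsf N(\kappa_1)=\tau j(\xi_1)e^{-i\kappa_1}$. Thus $|\mathsf N(\kappa_1)|\asymp\varepsilon^2$.

**Isolating the mode.** Uniformly in $\varepsilon$, the entire functions $\mathsf N$ and $\mathsf D/(\kappa-\kappa_1)$ satisfy
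$$
|\mathsf N(\kappa)|\lesssim e^{C|\operatorname{Im}\kappa|},\qquad \Big|\frac{\mathsf D(\kappa)}{\kappa-\kappa_1}\Big|\lesssim\frac{e^{C|\operatorname{Im}\kappa|}}{1+|\kappa|}.
$$
By the Paley–Wiener theorem, $\mathsf D(\varepsilon\omega)/(\varepsilon\omega-\kappa_1)=\hat m(\omega)$, where $m$ is supported in $|t|\le C\varepsilon$ and $\|m\|_{L^1}\lesssim1$. Likewise $\mathsf N(\varepsilon\omega)\hat h(\omega)=\hat n(\omega)$, where $n\in L^2$ is supported in $[-1,t_*]$.

Equation (31) now reads $\widehat{m*b}=\hat n/(\omega-\zeta)$. Consequently, for $s\ge t_*$,
$$
(m*b)(s)=-i\int_{-\infty}^se^{-i\zeta(s-s')}n(s')\,ds'=-i\,\mathsf N(\kappa_1)\,\hat h(\zeta)\,e^{-i\zeta s}.
$$
For $t\ge t_*+2$ we have $v(t)=0$ on $\mathcal A$. Therefore
$$
\|u(t)\|_{L^2(\mathcal A)}=\sqrt{4\pi}\,\|b\|_{L^2(t+\varepsilon-2,\ t+\varepsilon-1)}\gtrsim\|m*b\|_{L^2(t-7/4,\ t-5/4)}\gtrsim\varepsilon^2|\hat h(\zeta)|\,e^{t\operatorname{Im}\zeta}.
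$$
This is (8).

**The example.** Let $\varphi\ge0$ be smooth, equal to $1$ near $0$, and supported in $|t|<1/\omega_M$. Put $g_k(t)=1_{\{t>0\}}t^k\varphi(t)$ and
$$
f(x,t)=g_N(t)\,\frac{g_0(|x|-1)}{|x|}.
$$
Then $\partial_t^Nf\in L^1L^2$ and $\hat h(\omega)=e^{i\omega}\hat g_N(\omega)\hat g_0(\omega)$. Since $\operatorname{Re}\hat g_k(\omega_M)>0$, we have $\hat h(\omega_M)\neq0$.

The distribution $\partial_t^{k+1}g_k$ equals $k!\,\delta_0$ plus a test function. Hence $|\hat g_k(\zeta)|\asymp\varepsilon^{k+1}$, and so $|\hat h(\zeta)|\asymp\varepsilon^{N+2}$. By (8) and (30),
$$
\frac{\|u_M(t)\|_{L^2(\mathcal A)}}{\|u(t)\|_{L^2(\mathcal A)}}\lesssim\varepsilon^{-N-3}\,e^{-(\gamma/3-C\varepsilon)\varepsilon t}.
$$
If $\theta>3N+9$, this tends to $0$ uniformly for $t\ge\theta|\log\varepsilon|/(\gamma\varepsilon)$. ∎

## References

1. L. Li, M. Sini, *Uniform space and time behavior for acoustic resonators*, arXiv:2410.09630.
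2. L. Li, M. Sini, *High contrast transmission and Fabry-Pérot-type resonances*, arXiv:2510.19096.
3. A. Mukherjee, M. Sini, *Acoustic cavitation using resonating microbubbles: analysis in the time-domain*, SIAM J. Math. Anal. 55 (2023), 5575–5616.
4. A. Mantile, A. Posilicano, *The point scatterer approximation for wave dynamics*, arXiv:2401.17195.
5. M. Kachanovska, A. Savchuk, *What does it mean for a 3D star-shaped scatterer to be small in the time domain?*, arXiv:2512.15629.
6. H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee, H. Zhang, *Minnaert resonances for acoustic waves in bubbly media*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 35 (2018), 1975–1998.
7. F. Feppon, H. Ammari, *Modal decompositions and point scatterer approximations near the Minnaert resonance frequencies*, Stud. Appl. Math. 149 (2022), 164–229.
8. A. Mantile, A. Posilicano, M. Sini, *On the origin of Minnaert resonances*, J. Math. Pures Appl. 165 (2022), 106–147.
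9. L. Li, M. Sini, *Uniform resolvent estimates for subwavelength resonators: the Minnaert bubble case*, arXiv:2406.02192.
10. A. Mantile, A. Posilicano, *Resolvent, spectrum and resonances for the acoustic operator with piecewise constant coefficients*, arXiv:2601.17522.
11. T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.
12. C. S. Morawetz, *Time decay for the nonlinear Klein–Gordon equation*, Proc. Roy. Soc. London A 306 (1968), 291–296.
13. H.-M. Nguyen, M. S. Vogelius, *Approximate cloaking for the full wave equation via change of variables*, SIAM J. Math. Anal. 44 (2012), 1894–1924.
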